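\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\recol}[1]{\textsc{$#1$-Recoloring}}

\title{Single-equivalence of colorings in triangulations of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki determined which $(d+2)$-colorings of a $(d+1)$-colorable triangulation of the $d$-sphere can be turned into a $(d+1)$-coloring by recoloring one vertex at a time.
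This describes one component of the reconfiguration graph, and they asked about the others.
We characterize all components, for every triangulation of every connected $d$-manifold, with no assumption on colorability or homology.
For fixed $d$, every component has diameter $O(n^2)$, where $n$ is the number of vertices, and reachability can be decided in quadratic time.
The first bound is optimal, and so is the exponent of the second under the Strong Exponential Time Hypothesis.
We also answer two further questions of those authors.
For $(d+1)$-colorable triangulations of the $d$-sphere, connectedness of the $(d+2)$-coloring reconfiguration graph is coNP-complete when $d\ge3$, and we determine the complexity of \recol{k} for all $d\ge 2$ and all $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A classical theorem of Fisk~\cite{Fis} says that Kempe-changes connect all $4$-colorings of a $3$-colorable triangulation of the $2$-sphere.
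Ito et al.~\cite{Ito} studied what remains true when only \emph{single-changes} are allowed, that is, when one vertex is recolored at a time and the coloring stays proper.
Let $\R_k(G)$ be the graph whose vertices are the $k$-colorings of $G$ and whose edges are the single-changes.
Colorings in the same component of $\R_k(G)$ are \emph{single-equivalent}.

Let $G$ be the graph of a $(d+1)$-colorable triangulation of the sphere $S^d$, with $n$ vertices.
The main theorem of~\cite{Ito} states that a $(d+2)$-coloring of $G$ is single-equivalent to a $(d+1)$-coloring exactly when it is \emph{balanced} around every $(d-2)$-simplex.
It extends to closed manifolds $M$ with $H_{d-1}(M;\Z/2\Z)=0$.
For spheres, the diameter of this one component is bounded there by $O(n^{2\lfloor (d+1)/2\rfloor})$.
The other components were left open, already for $d=2$, and it was pointed out that a topological condition alone cannot describe them.
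So the basic questions are:
\emph{When are two arbitrary $(d+2)$-colorings single-equivalent, how far apart can they be, and can this be decided in polynomial time?}

We answer them for all \emph{star-connected} $d$-dimensional complexes (Section~\ref{sec:prelim}).
These include all triangulations of connected $d$-manifolds, whether $(d+1)$-colorable or not.
\begin{enumerate}
\item Two $(d+2)$-colorings are single-equivalent if and only if they have lifts to a certain tree that have the same \emph{holonomy} and are not separated by a \emph{barrier}.
We also obtain an exact formula for their distance (Theorem~\ref{thm:main}).
The theorem of~\cite{Ito} follows under the weaker hypothesis $H_1(M;\Q)=0$ (Corollary~\ref{cor:balanced}).
\item Every component has diameter $O(n^2)$ for fixed $d$.
For spheres the bound is $8n^2$ in every dimension.
The quadratic order is optimal (Theorem~\ref{thm:diam}).
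\item For fixed $d$, single-equivalence can be decided in quadratic time, and a shortest sequence can be found in polynomial time (Theorem~\ref{thm:alg}).
Under the Strong Exponential Time Hypothesis (SETH), the exponent $2$ cannot be lowered, even for $3$-colorable triangulations of the torus (Theorem~\ref{thm:seth}).
\end{enumerate}

The problem of deciding whether two given $k$-colorings are single-equivalent is called \recol{k}.
It is in P for $k=3$~\cite{CHJ11} and PSPACE-complete for every $k\ge4$, even for bipartite graphs~\cite{BC}.
For $(d+1)$-colorable triangulations of $S^d$, Ito et al.\ proved PSPACE-completeness for $k=d+3$ and asked about $k=d+4$, in particular about six colors on $S^2$.
They also gave a linear-time test for the connectedness of $\R_{d+2}(G)$ when $d=2$, and asked about higher dimensions.
For this class of triangulations we prove the following.
\begin{enumerate}\setcounter{enumi}{3}
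\item For every $d\ge3$, deciding whether $\R_{d+2}(G)$ is connected is coNP-complete (Theorem~\ref{thm:conn}).
\item For $d\ge2$, \recol{k} is in P if $k\le d+2$, or if $d=2$ and $k\ge7$.
In all other cases it is PSPACE-complete (Theorem~\ref{thm:pspace}).
\end{enumerate}

Our method builds on earlier work.
The case $d=1$ concerns $3$-colorings of connected graphs, and is due to Cereceda, van den Heuvel, and Johnson~\cite{CHJ11}; see also~\cite{JKKPP} for shortest sequences.
Wrochna~\cite{Wro} recast their argument in terms of homotopy and extended it to homomorphisms into square-free graphs, and Lee, Noel, and Siggers~\cite{LNS} treated triangle-free reflexive targets.
The reduction to conjugacy in a free group, and the division into trivial, cyclic, and nonabelian cases, follow Wrochna.
These theorems do not cover the complete graphs $\KK_k$ with $k\ge4$.
We apply the homotopy viewpoint to the color \emph{missing} from each facet.
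One single-change then moves many facets at once, and barriers account for the resulting deadlocks.
The permutations of types used below are the projectivities of Joswig~\cite{Jos}.
Theorem~\ref{thm:seth} adapts a string-matching reduction of Bille et al.~\cite{Bil}, and Theorem~\ref{thm:conn} uses Bousquet's device of joining a bipartite graph with a clique~\cite{Bou}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes terminology.
Section~\ref{sec:char} proves the first three results, Section~\ref{sec:conn} the fourth, and Section~\ref{sec:pspace} the fifth.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a finite pure $d$-dimensional simplicial complex, $d\ge1$.
We write $G$ for its graph, $V$ for its vertex set, and $n=\#V$.
Its $d$-simplices are called \emph{facets}.
The \emph{dual graph} $D$ has the facets as nodes, two of them being adjacent if they share $d$ vertices.
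Let $D_v$ be the subgraph induced by the facets containing $v$.
We call $K$ \emph{star-connected} if $D$ and all the $D_v$ are connected.
Triangulations of connected manifolds, with or without boundary, are star-connected.
So is the complex of triangles of any connected graph on at least three vertices in which every neighborhood induces a connected subgraph.
As in~\cite{Ito}, algorithms receive $K$ as input.
The symbol $*$ denotes the join of graphs or complexes.

We use some standard facts about a free group acting freely and without inversions on a tree (see~\cite{Ser}).
Each nontrivial element is a translation along a line, its \emph{axis}.
Its centralizer is infinite cyclic and consists of translations along that axis.
The centralizer of a nonabelian subgroup is trivial.
The following lemma is folklore.

\begin{lemma}\label{lem:reduce}
Let $v$ be a vertex of a graph $G$ such that {\rm(a)} $N(v)\subseteq N(u)$ for some $u\ne v$, or {\rm(b)} $\deg v\le k-2$.
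Then every $k$-coloring of $G-v$ extends to $G$, and two $k$-colorings of $G$ are single-equivalent if and only if their restrictions to $G-v$ are.
\end{lemma}
\begin{proof}
In case (a), give $v$ the color of $u$ and let it imitate each change of $u$.
In case (b), whenever a neighbor is about to take the color of $v$, first move $v$ to a color absent from its closed neighborhood.
In both cases, give $v$ its target color at the end.
The other assertions are immediate.
\end{proof}

In case (a) we say that $v$ \emph{folds} onto $u$.
A graph \emph{folds onto} any subgraph obtained by a succession of such deletions.

\section{A characterization of all components}\label{sec:char}

In this section $K$ is star-connected, $k=d+2$, and a coloring means a $k$-coloring of $G$.

\subsection{Lifts and barriers}

We first build a tree that records the possible histories of one facet.
Let $I=\{1,\dots,d+1\}$ be the set of \emph{types}.
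A \emph{palette} is an injective map from $I$ to the colors, so it misses exactly one color.
To \emph{flip} it at $i$ is to replace its $i$th value by the missing color.
Any palette can be turned into any other by at most $2(d+1)$ flips: put the missing color in its target position if it has one, and otherwise flip at a wrong position.

Let $T$ be the infinite tree in which every node meets exactly one edge of each type.
Assign a palette $c_p$ to each node $p$ so that crossing an edge of type $i$ flips the palette at $i$.
Let $\mu(p)$ be the color missing from $c_p$.
The neighbor of $p$ along type $i$ misses $c_p(i)$, so $\mu\colon T\to\KK_k$ is the universal covering.
Its deck group $\Phi$ is free, and no nontrivial element of $\Phi$ fixes a node or an edge.
Each $a\in\Phi$ permutes the types of edges by a permutation $\bar a$, and $c_{ap}(\bar a(i))=c_p(i)$ for all $p$ and $i$.
The subgroup $\Phi_0=\{a\mid\bar a=\mathrm{id}\}$ acts transitively on the nodes having a given palette.

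Next let $\wD$ be the universal covering tree of $D$, with deck group $\Pi\cong\pi_1(D)$, and let $\sigma(x)$ be the facet below a node $x$.
A \emph{copy} of $v\in V$ is a component of the preimage of $D_v$.
Since $D_v$ is connected, $\Pi$ permutes the copies of $v$ transitively.
Each node lies in $d+1$ copies, and adjacent nodes share $d$ of them.
As $\wD$ is a tree, we can assign types to the copies so that every node lies in one copy of each type.
This assignment is unique up to a permutation of $I$, so each $g\in\Pi$ induces a permutation $\bar g$ of $I$.
An edge of $\wD$ receives the type of the two copies that its ends do not share.
Thus the copies of type $i$ are the components left after deleting the edges of type $i$.
Write $v_i(x)$ for the vertex of $\sigma(x)$ whose copy at $x$ has type $i$.

A \emph{lift} of a coloring $\alpha$ is a map $f\colon V(\wD)\to V(T)$ such that
\begin{description}
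\item[\rm(L1)] $c_{f(x)}(i)=\alpha(v_i(x))$ for all $x$ and $i$;
\item[\rm(L2)] if $xx'$ has type $i$, then $f(x)$ and $f(x')$ are equal or joined by an edge of type $i$.
\end{description}

\begin{lemma}\label{lem:lift}
\begin{itemize}
\item[\rm(1)] The lifts of a coloring form exactly one $\Phi_0$-orbit.
\item[\rm(2)] For every lift $f$ there is a unique homomorphism $\varphi\colon\Pi\to\Phi$ such that
\begin{equation}\label{eq:hol}
f(gx)=\varphi(g)f(x)\quad\text{and}\quad\overline{\varphi(g)}=\bar g\qquad\text{for all $g$ and $x$.}
\end{equation}
\item[\rm(3)] Every map satisfying {\rm(L2)}, and \eqref{eq:hol} for some $\varphi$, is a lift of a coloring.
\end{itemize}
\end{lemma}
\begin{proof}
(1). If $xx'$ has type $i$, then $\alpha(v_i(x'))$ is either $\alpha(v_i(x))$ or the color missing from $\sigma(x)$.
So any value at one node that satisfies (L1) extends to a unique lift.

(2). The maps $f$ and $x\mapsto f(gx)$ have the same composition with the covering $\mu$.
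Hence they differ by a unique $\varphi(g)\in\Phi$, and $\varphi$ is a homomorphism.
The second equality follows from (L1) and $v_{\bar g(i)}(gx)=v_i(x)$.

(3). The color $c_{f(x)}(i)$ is constant on each copy of type $i$ by (L2), and is the same on all copies of a vertex by~\eqref{eq:hol}.
The resulting coloring is proper because palettes are injective.
\end{proof}

We call $\varphi$ the \emph{holonomy} of $f$.
Concretely, it sends a closed walk of $D$ to the closed walk of $\KK_k$ traced by the missing colors, with pauses and backtracking deleted.
Replacing $f$ by $af$, where $a\in\Phi_0$, conjugates $\varphi$ by $a$.

Let $T_i$ be the tree obtained from $T$ by contracting all edges of types other than $i$.
For a copy $A$ of type $i$, the set $f(A)$ lies in one node $f[A]$ of $T_i$.
For lifts $f,f'$ with the same holonomy, define
\[
h(v):=\dist_{T_i}(f[A],f'[A]),\qquad \rho(f,f'):=\sum_{v\in V}h(v),
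\]
where $A$ is a copy of $v$ and $i$ is its type.
By~\eqref{eq:hol}, the choice of $A$ does not matter.
Note that $\dist_T(f(x),f'(x))=\sum_{v\in\sigma(x)}h(v)$.

\begin{lemma}\label{lem:step}
Let $f$ be a lift of $\alpha$, and let $\alpha_1$ arise from $\alpha$ by a single-change at $v$.
Define $f_1(x)$ to be the neighbor of $f(x)$ along type $i$ if $v=v_i(x)$, and to be $f(x)$ if $v\notin\sigma(x)$.
Then $f_1$ is a lift of $\alpha_1$ with the same holonomy as $f$, and $\rho(f,f_1)=1$.
\end{lemma}
\begin{proof}
Under $\alpha$, every facet containing $v$ misses $\alpha_1(v)$, which gives (L1).
Let $xx'$ have type $i$.
If both facets contain $v$, then $f(x)$ and $f(x')$ miss the same color, so they are equal, and $f_1(x)=f_1(x')$.
If exactly one contains $v$, then $v$ has type $i$ there, and the values of $f$ and $f_1$ at $x,x'$ all lie on one edge of type $i$.
If neither does, nothing changes.
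This gives (L2).
The construction respects~\eqref{eq:hol}, and it moves $f[A]$, by one step, exactly when $A$ is a copy of $v$.
\end{proof}

Thus holonomy is a topological invariant of recoloring.
We now define a combinatorial one.
A \emph{barrier} for $\varphi$ is a sequence $(A_0,e_0),\dots,(A_t,e_t)$ with $t\ge1$, where $A_j$ is a copy and $e_j$ is a directed edge of $T$ of the same type, such that
\begin{description}
\item[\rm(B1)] $A_{j-1}\cap A_j\ne\emptyset$ for $1\le j\le t$;
\item[\rm(B2)] $e_0,\dots,e_t$ are distinct, and some path of $T$ traverses them forward in this order;
\item[\rm(B3)] $A_t=gA_0$ and $e_t=\varphi(g)e_0$ for some $g\in\Pi$.
\end{description}
Informally, this is a closed walk of $G$ in which every vertex must wait for its predecessor.
By (B2) and (B3), $\varphi(g)$ is nontrivial and all the $e_j$ lie on its axis.
A lift $f$ has \emph{passed} $(A,e)$ if $f(A)$ lies on the head side of $e$.
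Otherwise $f(A)$ lies entirely on the tail side.

\begin{lemma}\label{lem:barrier}
A lift with holonomy $\varphi$ has passed either all or none of the pairs of a barrier for $\varphi$.
The step of Lemma~\ref{lem:step} does not change which alternative holds.
\end{lemma}
\begin{proof}
The head side of $e_j$ is contained in that of $e_{j-1}$.
So, by (B1), a lift that has passed $(A_j,e_j)$ has passed $(A_{j-1},e_{j-1})$.
By (B3), it has passed $(A_0,e_0)$ if and only if it has passed $(A_t,e_t)$.
This proves the first assertion.
To change the alternative, the image of a node in $A_0\cap A_1$ would have to cross both $e_0$ and $e_1$, but it crosses at most one edge.
\end{proof}

A barrier \emph{separates} two lifts if exactly one of them has passed its pairs.
Our main theorem says that there is no further obstruction.

\begin{theorem}\label{thm:main}
Let $K$ be a star-connected $d$-dimensional complex.
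Two $(d+2)$-colorings $\alpha,\beta$ are single-equivalent if and only if they have lifts $f,f'$ that have the same holonomy and are separated by no barrier.
In that case, their distance in $\R_{d+2}(G)$ is the minimum of $\rho(f,f')$ over all such pairs.
Each such pair yields a sequence in which every vertex $v$ is recolored exactly $h(v)$ times.
\end{theorem}
\begin{proof}
Given a sequence of $\ell$ single-changes from $\alpha$ to $\beta$, lift it by Lemma~\ref{lem:step}, starting from any lift $f$ of $\alpha$.
The final lift $f'$ has the same holonomy and satisfies $\rho(f,f')\le\ell$.
No barrier separates $f$ and $f'$, by Lemma~\ref{lem:barrier}.

Conversely, let $f\ne f'$ be as in the statement.
Call a copy $A$ of type $i$ \emph{active} if $f[A]\ne f'[A]$, and let $e(A)$ be the first directed edge of the path in $T_i$ from $f[A]$ to $f'[A]$.
Then $f'$ has passed $(A,e(A))$ and $f$ has not.
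Call an active copy $A$ \emph{ready} if $f(x)$ is the tail of $e(A)$ for every $x\in A$.

\begin{claim}
Some copy is ready.
\end{claim}
Suppose not.
Given an active copy $A$, choose $x\in A$ such that $f(x)$ is not the tail of $e(A)$.
The path in $T$ from $f(x)$ to $f'(x)$ traverses $e(A)$ but begins with another edge $e'$.
Let $A'$ be the copy containing $x$ that has the type of $e'$.
Then $A'$ is active, it meets $A$, and $e(A')=e'$ precedes $e(A)$ on a directed path.
Repeat this $n$ times.
Since $T$ is a tree, the resulting $n+1$ edges lie in order on one directed path.
Two of the $n+1$ copies belong to the same vertex, so they differ by some $g\in\Pi$.
We have $e(gA)=\varphi(g)e(A)$ for every active $A$, by~\eqref{eq:hol}.
Hence the portion between these two copies is a barrier separating $f$ and $f'$.
This contradiction proves the claim.

Let $A$ be a ready copy of $v$.
Since $f$ is constant on $A$, all facets containing $v$ miss the same color, and we may give that color to $v$.
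The corresponding step moves $f[A]$ across $e(A)$.
It lowers $h(v)$ by one and leaves the other values of $h$ unchanged.
By Lemma~\ref{lem:barrier}, no barrier separates the new lift from $f'$.
Induction on $\rho(f,f')$ completes the proof.
\end{proof}

Suppose that $K$ triangulates a closed manifold $M$ and $d\ge2$.
The facets containing a $(d-2)$-simplex $\tau$ form a cycle $D_\tau$ of $D$.
Along it, the missing color walks in the triangle formed by the three colors absent from $\tau$.
Up to sign, the number of turns is one third of the sum of the signatures of these facets, as defined in~\cite{Ito}.
So $\alpha$ is \emph{balanced} in their sense if and only if $\varphi$ is trivial on every $D_\tau$.

\begin{corollary}\label{cor:balanced}
A coloring is single-equivalent to a $(d+1)$-coloring if and only if its holonomy is trivial, and all such colorings lie in one component.
If $K$ triangulates a closed manifold $M$ with $d\ge2$ and $H_1(M;\Q)=0$, these are exactly the balanced colorings.
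\end{corollary}
\begin{proof}
The lifts of a $(d+1)$-coloring are constant, so they have trivial holonomy.
Conversely, if $\varphi$ is trivial, then every $\bar g$ is trivial, so the types define a $(d+1)$-coloring of $G$.
Trivial holonomy admits no barrier, and Theorem~\ref{thm:main} gives the first assertion.

For a balanced coloring, $\varphi$ factors through the fundamental group of the complex obtained from $D$ by attaching a disk along each $D_\tau$.
This is the dual $2$-skeleton of $K$, whose first homology is that of $M$~\cite[Section~64]{Mun}.
Thus $\varphi(\Pi)$ is a free group with finite abelianization, and is trivial.
\end{proof}

\subsection{The diameter}\label{sec:diam}

\begin{theorem}\label{thm:diam}
Any two single-equivalent $(d+2)$-colorings of a star-connected $d$-dimensional complex are joined by a sequence that recolors each vertex at most $cn$ times, where $c$ depends only on $d$.
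Hence every component has diameter at most $cn^2$.
One can take $c=8$ if $G$ is $(d+1)$-colorable, if $d\le4$, or if $K$ triangulates a closed manifold $M$ with $H_1(M;\Q)=0$.

For each $d\ge2$, there are $(d+1)$-colorable triangulations of $S^d$ for which $\R_{d+2}(G)$ has a component of diameter $\Omega(n^2)$.
\end{theorem}

Fix a lift $f$ of $\alpha$ with holonomy $\varphi$, and put $H=\varphi(\Pi)$.
A \emph{partner} is a lift of $\beta$ with holonomy $\varphi$.
It is \emph{good} if no barrier separates it from $f$.
By the proof of Theorem~\ref{thm:main}, $\alpha$ and $\beta$ are single-equivalent if and only if a good partner exists.
If $f'$ is a partner, then the partners are the maps $zf'$, where $z$ ranges over the centralizer $Z$ of $H$ in $\Phi_0$.

\begin{lemma}\label{lem:nonab}
Let $f'$ be a partner.
\begin{itemize}
\item[\rm(1)] For every vertex $v$ and every node $x$, we have $h(v)\le\dist_T(f(x),f'(x))+2n$.
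\item[\rm(2)] If $H$ is nonabelian, then $f'$ is the only partner, and $h(v)\le8n$ for all $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ be a copy of $v$, of type $i$.
Contract all edges of $\wD$ of types other than $i$.
The resulting tree $\wD_i$ has the copies of type $i$ as its nodes.
The maps $\wD_i\to T_i$ induced by $f$ and $f'$ do not increase distances.
The finite-index subgroup $\Pi_i=\{g\mid\bar g(i)=i\}$ has at most $n$ orbits on the nodes of $\wD_i$.
Hence every node of $\wD_i$ is within distance $n-1$ of the orbit $\Pi_iA$.
Applying this to the copy of type $i$ containing $x$ proves (1).

For (2), uniqueness holds because $Z$ is trivial.
Put $L=2n-1$.
For $g\in\Pi_i$, follow the path from $A$ to $gA$ and replace each node by a nearest point of $\Pi_iA$.
This shows that $\Pi_i$ is generated by the elements that move $A$ by at most $L$.
The group $\varphi(\Pi_i)$ has finite index in $H$, so it is nonabelian.
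Thus two of these generators have noncommuting images $a$ and $b$.

Let $p_0p_1\cdots p_h$ be the path in $T_i$ from $f[A]$ to $f'[A]$, and suppose that $h=h(v)>4L$.
The element $a$ moves both ends of this path by at most $L$.
So the image of the path contains $p_L\cdots p_{h-L}$, in the same direction.
Consequently there is an integer $t_a$ with $|t_a|\le L$ such that $a^{-1}p_s=p_{s+t_a}$ for $L\le s\le h-L$.
The same holds for $b$.
Therefore $a^{-1}b^{-1}$ and $b^{-1}a^{-1}$ agree on $p_{2L}$ and on $p_{2L+1}$, and hence on the edge of $T$ between them.
This forces $ab=ba$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Suppose that $H=\langle a\rangle\ne1$ and that a partner exists.
Let $r$ be the order of $\bar a$.
\begin{itemize}
\item[\rm(1)] Write $Z=\langle z\rangle$. If there is a barrier, with first pair $(A,e)$, then exactly one partner has passed the same pairs $(A,z^je)$, $j\in\Z$, as $f$.
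No other partner is good.
\item[\rm(2)] If a good partner exists, then there is one with $h(v)\le\max\{4,r+2\}\,n$ for all $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the axis of $a$, and let $\ell$ be its translation length.
Since $a^r\in Z$, the group $Z$ is infinite cyclic, and its generator $z$ translates $\Lambda$ by at most $r\ell$.

(1). Applying $z^j$ to the edges of a barrier gives a barrier, because $z$ preserves types and commutes with $H$.
Since $e$ lies on $\Lambda$, the set of $j$ for which a given lift has passed $(A,z^je)$ is a half-line.
Replacing the lift by its image under $z$ shifts this half-line by one.
This proves (1).

(2). We first show that the subtree $S=f(\wD)$ has at most $n$ orbits of edges under $H$.
Being $H$-invariant, $S$ contains $\Lambda$.
Direct $\Lambda$ in the direction of $a$, and direct the other edges of $S$ away from $\Lambda$.
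Every node then has in-degree one, so at most one edge enters any given subtree.
An edge $pp'$ of $S$, directed toward $p'$, is the image of an edge $xx'$ of $\wD$ with $f(x')=p'$.
Let $A'$ be the copy containing $x'$ but not $x$.
The subtree $f(A')$ contains $p'$ but not $p$, so $pp'$ is the unique edge entering it.
There are only $n$ orbits of copies, and the bound follows.

The axis accounts for $\ell$ orbits, and the edges of a path leaving $\Lambda$ lie in distinct further orbits.
Hence every $f(x)$ is within distance $n-\ell$ of $\Lambda$.
The same is true for every partner.

Some good partner $f'$ has a node $x$ for which the projections of $f(x)$ and $f'(x)$ to $\Lambda$ are at distance at most $r\ell$.
Indeed, if there is a barrier, this holds for $x\in A$ by (1).
If there is none, all partners are good, and we adjust one by a power of $z$.
Thus $\dist_T(f(x),f'(x))\le2(n-\ell)+r\ell\le\max\{2,r\}\,n$, and Lemma~\ref{lem:nonab}(1) applies.
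\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
By Theorem~\ref{thm:main}, it suffices to bound $h$ for one good partner.
If $H$ is trivial, every lift of $\beta$ is a good partner.
Choose one with $\dist_T(f(x),f'(x))\le2(d+1)\le2n$ at some node $x$.
Then $h(v)\le4n$ by Lemma~\ref{lem:nonab}(1).
Otherwise Lemma~\ref{lem:nonab}(2) or Lemma~\ref{lem:cyclic}(2) applies.
So we may take $c=\max\{8,r+2\}$, where $r$ is the order of a permutation of $I$.

If $G$ is $(d+1)$-colorable, then $r=1$, and if $d\le4$, then $r\le6$.
Suppose that $H_1(M;\Q)=0$ and $H=\langle a\rangle\ne1$.
By Corollary~\ref{cor:balanced}, $H$ contains a nontrivial power of an element $y$ that goes once around a triangle of $\KK_k$.
Since $y$ has the least possible translation length, it generates the centralizer of $H$ in $\Phi$, and $a$ is a power of $y$.
Going around a triangle transposes two types, so $r\le2$.

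For the lower bound, let $K$ be the join of the cycle $\Z/2m\Z$ with $d-1$ pairs of points.
Color vertex $j$ of the cycle, $0\le j<2m$, with $\min\{j,2m-j\}\bmod3$, and color the pairs with $3,\dots,d+1$.
The coloring of the cycle factors through a path, so the holonomy is trivial.
Thus this coloring is single-equivalent to a $(d+1)$-coloring, whose lifts are constant.
Fix one point from each pair.
The facets formed by these points and $\{j,j+1\}$, for $0\le j<m$, lift to consecutive nodes $q_j$ of a path in $T$ that uses only the two types of the cycle.
Given a constant lift, let $q_{j_0}$ be the node of this path nearest to its value.
Then $h(j)+h(j+1)\ge|j-j_0|$.
Summing over $j$ gives $2\rho\ge\lfloor m^2/4\rfloor$, while $n=2m+2d-2$.
\end{proof}

\subsection{The algorithm}

Let $N=\#V(D)+\#E(D)$.
For manifolds, $N$ is linear in the size of $K$, and for a fixed surface, $N=O(n)$.

\begin{theorem}\label{thm:alg}
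For fixed $d$, \recol{(d+2)} for star-connected $d$-dimensional complexes can be solved in $O(N^2)$ time.
For a YES-instance, a sequence of length $O(n^2)$ can be found within the same time, and a shortest sequence can be found in polynomial time.
\end{theorem}
\begin{proof}
Lift a spanning tree of $D$ to a subtree $F$ of $\wD$ with root $x_0$.
The remaining edges of $D$ give at most $N$ generators of $\Pi$.
Compute lifts $f$ of $\alpha$ and $f''$ of $\beta$ on $F$, with $\dist_T(f(x_0),f''(x_0))=O(1)$.
Compute the values $a_j$ and $b_j$ of their holonomies on the generators.
We represent elements of $\Phi$ as reduced closed walks in $\KK_k$ based at $\mu(f(x_0))$.
The $a_j$ and $b_j$ have length $O(N)$, so all this takes $O(N^2)$ time.
The partners are the maps $wf''$ with $w\in\Phi_0$ and $wb_jw^{-1}=a_j$ for all $j$.
By the proof of Theorem~\ref{thm:diam}, we need only consider elements $w$ of length $O(n)$.

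\emph{Testing one partner $f'$.}
For each $x\in F$, write down the types along the path from $f(x)$ to $f'(x)$.
These words have length $O(n)$ by Lemma~\ref{lem:nonab}(1).
The copies of $v$ are ready exactly when, for every facet containing $v$, the word begins with the type of $v$.
Recoloring $v$ deletes these first letters.
Using one counter per vertex, we recolor ready vertices as long as possible, in $O(nN)$ total time.
Either we reach $\beta$ in $O(n^2)$ steps, or the proof of the Claim produces a barrier separating $f$ and $f'$.

\emph{Choosing partners.}
If all $a_j$ are trivial, the answer is YES exactly when all $b_j$ are trivial, and we use $f''$.
Otherwise assume $a_1\ne1$.
By cyclic reduction and comparison of cyclic shifts, we find that the solutions of $wb_1w^{-1}=a_1$, if any, are $y^sw_0$ for $s\in\Z$.
Here $y$ generates the centralizer of $a_1$, and $y$ and $w_0$ have length $O(N)$.
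This leaves $O(N)$ \emph{candidates} in $\Phi_0$ of length $O(n)$.

If some $a_j$ does not commute with $a_1$, at most one candidate satisfies the $j$th equation.
We find it, check the remaining equations, and test it.
Otherwise $H$ is cyclic, and either all candidates give partners or none does.
In the former case we test one.
If the test fails, it returns a barrier, and Lemma~\ref{lem:cyclic}(1) leaves at most one further candidate to test.
The total time is $O(N^2)$.

\emph{Shortest sequences.}
If $H\ne1$, an optimal partner has $\rho=O(n^2)$, so we test all candidates of length $O(n^2)$.
If $H=1$, the images $S$ of $f$ and $S'$ of an optimal partner $f'$ have at most $N$ nodes each.
We claim that $\dist_T(S,S')<k!$.
Otherwise the path from $S$ to $S'$ contains two nodes $q,q'$, in this order, with the same palette.
Take $z\in\Phi_0$ with $zq'=q$.
By the triangle inequality in each $T_i$, replacing $f'$ by $zf'$ increases no $h(v)$ and decreases some, a contradiction.
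Thus some $f'(x)$ with $x\in F$ is within distance $k!$ of $S$.
This leaves $O(N^2)$ possibilities for $f'$, and we try them all.
\end{proof}

\subsection{A matching lower bound}

Membership in the $3$-coloring component can be tested in linear time~\cite{Ito}.
The general problem is probably harder.

\begin{theorem}\label{thm:seth}
Unless SETH fails, there is no $\varepsilon>0$ for which \recol{4} for $3$-colorable triangulations of the torus can be solved in $O(n^{2-\varepsilon})$ time.
\end{theorem}
\begin{proof}
Given $a_1,\dots,a_{m+1},b_1,\dots,b_m\in\{0,1\}^\delta$, the Orthogonal Vectors problem asks whether some $a_i$ is orthogonal to some $b_j$.
Under SETH it has no $O(m^{2-\varepsilon}\operatorname{poly}(\delta))$ algorithm~\cite{Wil}.
By repeating vectors, we may assume that $m$ is odd.

\emph{Two words.}
We adapt the reduction of~\cite{Bil} to cyclic words over $I=\{1,2,3\}$ with no two equal consecutive letters.
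Put $[j]=(12)^j3$ and $L=2\delta+3$, and define
\begin{gather*}
P(a)=[1+a(1)]\cdots[1+a(\delta)]\,[L],\qquad
Q(b)=[2-b(1)]\cdots[2-b(\delta)]\,[L],\qquad Q_0=[2]^{\delta+1}[L],\\
U=P(a_1)\cdots P(a_{m+1}),\qquad W=Q(b_1)Q_0\cdots Q(b_m)Q_0 .
\end{gather*}
The length of $W$ is odd.
Set $u=U^{12}$ and $w=W^{12}$.
Say that $u$ \emph{fits} if, for some $p\ge1$, the bi-infinite word $u^\infty$ embeds as a subsequence of $w^\infty$ so that a shift by $u^p$ corresponds to a shift by $w^p$.

The word $P(a)$ is always a subsequence of $Q_0$.
It is a subsequence of $Q(b)$ exactly when $a\perp b$, since the letters $3$ must be matched in order.
If $a_i\perp b_j$, embed $P(a_i)$ in $Q(b_j)$ and the next $m$ of the $P$-words in the next $m$ copies of $Q_0$.
So $u$ fits.

Suppose that there is no orthogonal pair.
Greedy matching of a $P$-word from the start of a $Q$-word stops at the end of a $Q$-word, because the short blocks of a $Q$-word contain fewer than $L$ pairs $12$.
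It therefore consumes a whole copy of $Q_0$.
Thus $U^j$ consumes at least $(m+1)j$ copies of $Q_0$, whereas $W^j$ contains $mj$.
Hence $u$ does not fit, and $u$ is not a subsequence of $w$.

If $u$ is a subsequence of $w$, we can thus answer at once.
Otherwise write $u=u_1\cdots u_t$ letter by letter.
Successively removing the longest prefix that avoids $u_i$ gives a factorization $w=w_1\cdots w_t$ in which $w_i$ avoids $u_i$.
Any $\lambda:=2L+1$ consecutive letters of $w^\infty$ include all three types, so $w_i$ has fewer than $\lambda$ letters.

\emph{A strip.}
Let $s_i$ be the alternating word on $I\setminus\{u_i\}$ of length $3\lambda$ or $3\lambda+1$ that begins with $u_{i-1}$ and ends with $u_{i+1}$, with indices modulo $t$.
It contains $w_i$ as a subsequence.
Let $K_0$ be the cyclic strip of triangles in which each triangle arises from the previous one by replacing the vertex whose type is the next letter of $s_1\cdots s_t$.
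It is star-connected and $3$-colorable, and it has $O(m\delta^2)$ vertices.
Its tree $\wD$ is a line, which we identify with $\Z$, and $\Pi$ is generated by a forward shift $\gamma$.
The interval $C_i=[x_{i-1},x_i]$ carrying $s_i$, for $i\in\Z$, is a copy of type $u_i$.
Every other copy has at most three nodes.

Let $\Lambda$ be a line of $T$ whose types spell $w^\infty$, and let $y$ be the type-preserving automorphism of $T$ that shifts $\Lambda$ by $W$.
A flip transposes an entry of the palette with the missing color.
Hence $y^{12}\in\Phi_0$, as the symmetric group on four points has exponent $12$, and every element of $\Phi_0$ moves nodes by even distances.
Let $f$ advance along $w_i$ on $\Lambda$ while its argument traverses $s_i$, with $f(\gamma x)=y^{12}f(x)$.
By Lemma~\ref{lem:lift}(3), $f$ and $yf$ are lifts of colorings $\alpha$ and $\beta$ with the same holonomy.

Every partner has the form $y'f$, where $y'$ preserves types, commutes with $y^{12}$, and shifts $\Lambda$ by an odd, hence nonzero, amount.
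If there is a barrier, its images under the powers of $y'$ are barriers, and $f$ has passed some but not all of them.
One of them then separates $f$ from $y'f$.
So $\alpha$ and $\beta$ are single-equivalent if and only if there is no barrier.

If $u$ fits, pairing $C_i$ with the edge of $\Lambda$ matched to $u_i$ gives a barrier.
Conversely, extend a barrier periodically to a sequence $(A_j,e_j)_{j\in\Z}$.
Reversing it if necessary, assume that the $e_j$ advance along $\Lambda$, so that $g=\gamma^p$ with $p\ge1$ in (B3).
Let $j_i$ be the least index with $\max A_{j_i}>x_{i-1}$.
From that index on, until $C_i$ or $x_i$ is reached, each copy raises the running maximum by at most two.
So either $A_j=C_i$ for some $j_i\le j<j_{i+1}$, or $j_{i+1}\ge j_i+\lambda$.
In both cases, the first edge of $\Lambda$ of type $u_i$ at or after $e_{j_i}$ comes before $e_{j_{i+1}}$.
These edges show that $u$ fits.
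Hence $\alpha$ and $\beta$ are single-equivalent exactly when there is no orthogonal pair.

\emph{A torus.}
For consecutive triangles $\sigma_{j-1},\sigma_j$ of $K_0$, take an octahedron $O_j$ having them as adjacent faces and having two new vertices.
Form the connected sum of $O_j$ and $O_{j+1}$ along $\sigma_j$, cyclically for all $j$.
This gives a $3$-colorable closed surface of Euler characteristic zero.
Orient each $O_j$ so that the order of types is positive on $\sigma_{j-1}$, and hence negative on $\sigma_j$.
These orientations are compatible, so the surface is a torus.
The new vertices fold onto their antipodes in the octahedra, leaving the graph of $K_0$.
Lemma~\ref{lem:reduce} now gives an equivalent instance of size $O(m\delta^2)$, which can be constructed in time linear in that size.
\end{proof}

\section{Connectedness of the reconfiguration graph}\label{sec:conn}

For $d=2$, Ito et al.\ describe the triangulations with connected $\R_4(G)$ in terms of octahedra~\cite[Theorem~4.1]{Ito}.
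Unless $\mathrm{P}=\mathrm{NP}$, no efficiently checkable criterion exists in higher dimensions.

\begin{theorem}\label{thm:conn}
For every fixed $d\ge3$, deciding whether $\R_{d+2}(G)$ is connected is coNP-complete for $(d+1)$-colorable triangulations of $S^d$.
\end{theorem}

The proof rests on the following construction, which we use again in Section~\ref{sec:pspace}.

\begin{lemma}\label{lem:sphere}
Fix $d\ge3$.
Given a connected bipartite graph $B$ with at least one edge, one can construct in polynomial time a $(d+1)$-colorable triangulation of $S^d$ whose graph folds onto $B*\KK_{d-1}$.
\end{lemma}
\begin{proof}
It suffices to treat $d=3$, since in a suspension one pole folds onto the other.

We use the following operation on a $4$-colored triangulation of $S^3$.
Suppose that $\Lk(v)=L*\{a,b\}$, where $L$ is a $2$-colored cycle and $a,b$ are two points of the same color.
Choose noncrossing chords of $L$, each joining vertices of different colors and none already an edge.
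They cut a disk bounded by $L$ into polygons.
Cone each polygon from a new vertex, called a \emph{successor} of $v$ and colored like $v$, to obtain a triangulated disk $\Delta$.
To \emph{split} $v$ is to replace its star by $\Delta*\{a,b\}$.
Both are balls with boundary $L*\{a,b\}$, and every interior simplex of the new ball contains a successor or a chord.
So the result is again a $4$-colored triangulation of $S^3$.

Take a closed walk of length at least four that visits all vertices of $B$.
Let $B'$ have one vertex for each position on the walk, two positions being adjacent when their vertices are adjacent in $B$.
Then $B'$ folds onto $B$, is bipartite, and has a Hamiltonian cycle.
Let $X,Y$ be its color classes.
Replace each edge $yx$ of the Hamiltonian cycle, where $x\in X$, by a path $yss'x$, putting $s$ in $X$ and $s'$ in $Y$.
Call the new vertices in $X$ \emph{special}, and let $C$ be the resulting cycle.
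The edges $e_1,\dots,e_q$ of $B'$ are all chords of $C$.

Start with $C*C'$, where $C'$ is the cycle $z_0w_0z_1w_1\cdots z_qw_qz_0$.
Its color classes are $X$, $Y$, $Z=\{z_j\}$, and $W=\{w_j\}$.
For $1\le j\le q$, split $z_j$, whose link is $C*\{w_{j-1},w_j\}$, along $e_j$.
Each successor is adjacent in $C$ to an arc whose ends lie in $B'$.
This arc contains a special vertex.

The link of a special vertex $s$ is now $L_s*\{y,s'\}$, where $L_s$ is $C'$ with each $z_j$, $j\ge1$, replaced by the successor whose arc contains $s$.
Assign each vertex of $Z$ that is not adjacent to $w_0$ to one special vertex of its arc.
Split each special $s$ along the chords from $w_0$ to the vertices assigned to $s$.
Special vertices are pairwise nonadjacent, so these splittings do not interfere.
Every polygon contains $w_0$.
Hence $w_0$ is now adjacent to all vertices outside $W$.

It remains to fold.
First fold $w_1,\dots,w_q$ onto $w_0$.
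For each path $yss'x$, the remaining neighbors of a successor of $s$ are among $y$, $s'$, $w_0$, and the vertices of $Z$ adjacent to the whole path.
All these are adjacent to $x$, so the successors of $s$ fold onto $x$.
After that, $s'$ folds onto $y$.
Finally, all other vertices of $Z$ fold onto $z_0$.
What remains is $B'*\KK_2$, which folds onto $B*\KK_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Two inequivalent colorings certify disconnectedness, by Theorem~\ref{thm:alg}.
So the problem is in coNP.

Deciding whether $\R_3(B)$ is connected is coNP-complete for bipartite $B$~\cite{CHJ09}.
It is disconnected exactly when some $3$-coloring has nonzero winding number on some cycle~\cite{CHJ09}.
We may therefore make $B$ connected by adding bridges.
Let $G$ be given by Lemma~\ref{lem:sphere}.
By Lemma~\ref{lem:reduce}, it suffices to show that $\R_{d+2}(B*\KK_{d-1})$ is connected if and only if $\R_3(B)$ is.
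We argue as in~\cite{Bou}.

The $(d+1)$-colorings of $B*\KK_{d-1}$ are all single-equivalent, as are the $2$-colorings of $B$ in $\R_3(B)$, since color classes can be permuted using the spare color.
In a $(d+2)$-coloring of the join, only three colors are available to $B$, and no vertex of the clique can move until $B$ uses just two of them.
Thus such a coloring reaches a $(d+1)$-coloring if and only if its restriction to $B$ reaches a $2$-coloring in $\R_3(B)$.
The equivalence follows.
\end{proof}

\section{PSPACE-completeness}\label{sec:pspace}

\begin{theorem}\label{thm:pspace}
Fix $d\ge2$ and $k\ge d+1$.
For $(d+1)$-colorable triangulations of $S^d$, \recol{k} is in P if $k\le d+2$, or if $d=2$ and $k\ge7$.
Otherwise it is PSPACE-complete.
\end{theorem}

A coloring is \emph{frozen} if every vertex sees all the other colors on its neighbors.
For six colors on $S^2$, it is suggested in~\cite{Ito} to look for a $3$-colorable triangulation with a frozen $6$-coloring.
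There is none: all degrees are even, so some vertex has degree at most four.
The following substitute is enough.

\begin{lemma}\label{lem:frozen}
There is a $3$-colorable triangulation $J^+$ of $S^2$ with six vertices of degree four whose deletion leaves a graph $J$ with a frozen $6$-coloring.
\end{lemma}
\begin{proof}
In the symmetric group on $\{1,2,3,4\}$, composing from right to left, let $a=(1234)$, $c=(12)$, and $b=(ac)^{-1}=(143)$.
Take vertices $P_g,R_g$ for each group element $g$, and faces
\[
P_gP_{ga}R_g,\qquad P_gR_gR_{gc},\qquad P_gR_{gc}R_{ga^{-1}},\qquad R_gR_{gb}R_{gb^2},\qquad P_gP_{ga}P_{ga^2}P_{ga^3}.
\]
Color $P_g$ with the set $g\{1,4\}$ and $R_g$ with the set $g\{1,3\}$.
The six colors are thus the $2$-subsets of $\{1,2,3,4\}$.
The faces around $P_1$ and around $R_1$ close up into disks, with the following neighbors in cyclic order.
\[
\begin{array}{c|ccccc}
P_1&P_a&R_1&R_c&R_{a^{-1}}&P_{a^{-1}}\\\hline
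14&12&13&23&24&34
\end{array}
\qquad
\begin{array}{c|cccccc}
R_1&P_1&P_a&R_{b^{-1}}&R_b&P_c&R_c\\\hline
13&14&12&34&14&24&23
\end{array}
\]
Left multiplication preserves the faces and permutes the colors.
So we have a simple graph $J$ on a closed surface, and the coloring is proper and frozen.
The surface is connected because $a$ and $c$ generate the group.
It has $48$ vertices, $132$ edges, $80$ triangles, and $6$ quadrilaterals, so it is a sphere.
Put a new vertex in each quadrilateral to obtain $J^+$.
All its degrees are four or six, so it is $3$-colorable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
For $k=d+1$ no single-change is possible, and for $k=d+2$ we apply Theorem~\ref{thm:alg}.
For $d=2$ and $k\ge7$, every instance is a YES-instance by Lemma~\ref{lem:reduce}(b), since planar graphs are $5$-degenerate.
Membership in PSPACE is standard~\cite{BC}, and hardness for $d=2$, $k=5$ is~\cite[Theorem~5.1]{Ito}.
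Two cases remain.

\emph{The case $d=2$, $k=6$.}
Take an instance of \recol{5} on a $3$-colorable triangulation $G$ of $S^2$.
For each vertex $v$, add a copy of $J$ with a frozen coloring, and join $v$ to one vertex of this copy that has the sixth color.
The copies never change, and they forbid exactly the sixth color on $G$.
This gives an equivalent instance of \recol{6} on a graph $G_1$.

We complete $G_1$ to a $3$-colorable triangulation, treating the vertices $v$ of $G$ in turn.
Choose a face $xyz$ of the current triangulation with $y=v$.
Draw $J^+$ inside it, with outer face a triangle $x'y'z'$ of $J$ in which $x'$ has the sixth color, and add the edge $yx'$.
Name the vertices so that the region left over is bounded by the closed walk $z,x,y,x',y',z',x',y,z$.
Choose the $3$-colorings so that $x,x'$ are in class $1$, $y,y'$ in class $2$, and $z,z'$ in class $3$.
Now add $p_1,\dots,p_8$ in order, each joined to consecutive vertices on the boundary of the remaining region:
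\[
\begin{array}{c|l|c}
&\text{joined to}&\text{class}\\\hline
p_1&x,y,x',y'&3\\
p_2&p_1,y',z'&1\\
p_3&z,x,p_1,p_2&2\\
p_4&p_2,z',x'&2
\end{array}
\qquad
\begin{array}{c|l|c}
&\text{joined to}&\text{class}\\\hline
p_5&p_2,p_4,x',y&3\\
p_6&p_5,y,z,p_3&1\\
p_7&p_2,p_5,p_6&2\\
p_8&p_3,p_2,p_7,p_6&3
\end{array}
\]
This triangulates the region and preserves $3$-colorability.
Going through the rounds in reverse, delete $p_8,\dots,p_1$ and then the six vertices of $J^+$ outside $J$.
Each deleted vertex has degree at most four at that moment, and $G_1$ is what remains.
Lemma~\ref{lem:reduce}(b) completes the reduction.

\emph{The case $d\ge3$, $k\ge d+3$.}
Put $k'=k-d+1\ge4$, and take an instance of \recol{k'} on a bipartite graph, which is PSPACE-hard~\cite{BC}.
Add a complete bipartite graph $\KK_{k',k'}$ minus a perfect matching, in which the two ends of the $i$th deleted edge have color $i$.
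Connect the components in a tree-like way by new vertices of degree two, and extend both colorings.
By Lemma~\ref{lem:reduce}(b), we obtain an equivalent instance on a connected bipartite graph $B$.

Give $\KK_{d-1}$ the remaining $d-1$ colors.
In $B*\KK_{d-1}$, the clique and the added complete bipartite graph minus a matching together induce a frozen subgraph.
So the recoloring sequences of the join are exactly those of $B$ with $k'$ colors.
Lemmas~\ref{lem:sphere} and~\ref{lem:reduce} turn this into an equivalent instance on a $(d+1)$-colorable triangulation of $S^d$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Holonomy and barriers together decide single-equivalence of $(d+2)$-colorings on every triangulated connected $d$-manifold.
They supply the topological and combinatorial conditions asked for in~\cite[Section~6]{Ito}.
Two questions are not settled here.

First, the lower bound of Theorem~\ref{thm:seth} uses the torus.
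On the $2$-sphere, Theorem~\ref{thm:diam} shows that quadratic time is necessary to output a sequence, but we do not know whether the decision problem has a faster algorithm.

Second, Theorem~\ref{thm:conn} concerns $d+2$ colors only.
The complexity of deciding whether $\R_5(G)$ or $\R_6(G)$ is connected, for a $3$-colorable triangulation of $S^2$, remains open.
Lemma~\ref{lem:frozen} shows that $\R_6(G)$ can be disconnected.

\end{document}
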